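# Asymptotically Hyperbolic Solutions of the Einstein Constraint Equations with Arbitrary Positive Mean Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the conformal method on asymptotically hyperbolic manifolds with no smallness condition on the gradient of the mean curvature. For every positive mean curvature with the standard asymptotics, every asymptotically hyperbolic conformal class contains a metric for which the conformal constraint equations can be solved for all transverse traceless tensors. The choice of metric cannot be avoided. For every fixed metric, including hyperbolic space, there is a positive mean curvature for which some transverse traceless tensors give no solution and others give at least two.

## §1 Introduction

Spacelike hypersurfaces that reach null infinity are a natural setting for the Cauchy problem for isolated gravitating systems [7]. The initial data on such hypersurfaces are asymptotically hyperbolic, and they are usually constructed by the conformal method.

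For constant mean curvature (CMC) the equations of this method decouple, and their solvability is well understood [1] [2]. Isenberg and Park [12] constructed non-CMC solutions under three restrictions: the background metric has negative scalar curvature, the mean curvature $\tau$ has no zeros, and $\tau$ is $C^1$-close to a constant. They noted that a conformal change of the metric takes care of the first restriction, and asked whether the other two can be removed.

In this paper we answer that question for the third restriction, in all dimensions $n\ge3$. A compactly supported conformal change of the metric removes the first and third restrictions together (Theorem 1). Without such a change, both existence and uniqueness fail for some $\tau$, whatever the metric (Theorem 2).

We recall the conformal method in §2 and earlier results in §3. In §4 we define the class of data and collect the analytic tools, including the conformal change just mentioned. The theorems are stated and proved in §5, and §6 lists what remains open.

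## §2 A Short Review of the Conformal Method

The vacuum constraint equations for a metric $\gamma$ and a symmetric tensor $K$ on an $n$-manifold $\Sigma$ are
$$\operatorname{div}_\gamma K-d\operatorname{tr}_\gamma K=0,\qquad R_\gamma-|K|_\gamma^2+(\operatorname{tr}_\gamma K)^2=0. \tag{1}$$
Set
$$q=\frac{2n}{n-2},\qquad a=\frac{4(n-1)}{n-2},\qquad c=\frac{n-1}{n}.$$

Conformal data $(\lambda,\sigma,\tau)$ consist of a metric $\lambda$, a symmetric tensor $\sigma$ that is trace-free and divergence-free (a TT tensor), and a function $\tau$. Let $R$ be the scalar curvature of $\lambda$. For a vector field $W$ write
$$(LW)_{ij}=\nabla_iW_j+\nabla_jW_i-\tfrac2n(\operatorname{div}W)\lambda_{ij},\qquad \Delta_LW=\operatorname{div}LW.$$
The conformal method [4] asks for a function $\phi>0$ and a vector field $W$ such that
$$\Delta_LW=c\,\phi^q\,d\tau, \tag{2a}$$
$$-a\Delta\phi+R\phi+c\tau^2\phi^{q-1}=|A|^2\phi^{-q-1},\qquad A=\sigma+LW. \tag{2b}$$
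A solution of (2) gives a solution of (1) with mean curvature $\tau$, namely
$$\gamma=\phi^{q-2}\lambda,\qquad K=\phi^{-2}A+\tfrac{\tau}{n}\gamma. \tag{3}$$

The map $\sigma\mapsto e^{-(n-2)f}\sigma$ identifies the TT tensors of $\lambda$ with those of $e^{2f}\lambda$. For constant $\tau$, the two corresponding systems (2) are equivalent. In general they are not, and the choice of $f$ amounts to the choice of the lapse in the conformal thin sandwich formulation [15].

## §3 A Short Review of Existence and Nonexistence Results

On closed manifolds of positive Yamabe type with no conformal Killing fields, (2) can be solved for any $\tau$ if $\sigma\not\equiv0$ is small [11] [14]. The construction makes $\phi$ small, so it does not carry over to problems in which $\phi\to1$ at infinity.

Dahl, Gicquaud and Humbert [5] showed on closed manifolds that, for $\tau>0$, a failure of solvability forces a nonzero solution of the limit equation
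$$\Delta_LW=t\sqrt c\,|LW|\,\frac{d\tau}{\tau}\qquad\text{for some }t\in(0,1]. \tag{4}$$
They excluded such solutions by the Bochner formula when the Ricci curvature is sufficiently negative compared with $d\tau/\tau$. This gives solvability on a $C^0$-dense set of metrics, with no control of the conformal class.

In the other direction, Nguyen [17] [18] proved nonexistence and nonuniqueness results on closed manifolds under the special condition $|L(d\tau/\tau)|\le C|d\tau/\tau|^2$.

The strongest general existence theorem we know in the asymptotically hyperbolic case is that of Gicquaud and Sakovich [8]. They prove the limit equation criterion for metrics of constant scalar curvature, and verify it under $L^n$ or $L^\infty$ bounds on $d\tau/\tau$. Castillon and Nguyen [3] recently removed these bounds for radial data on hyperbolic space. They read this as evidence that the method works well on asymptotically hyperbolic manifolds far from CMC.

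Theorem 1 needs neither smallness nor symmetry. Its proof borrows the Bochner argument and the $L^p$ iteration from [5], and the use of Leray–Schauder theory from [16]. To our knowledge, Theorem 2 gives the first examples of nonexistence and nonuniqueness for asymptotically hyperbolic vacuum data with $\tau>0$. As in [5] and [17], we rescale large solutions and test (2a) against a vector field. Those papers use the field $d\tau/\tau$. Here we construct a vector field together with a TT tensor, which can be done for every metric.

## §4 Analytic Tools for Asymptotically Hyperbolic Geometries

**Definition 1.** *Let $\Sigma$ be the interior of a smooth compact connected $n$-manifold $\bar\Sigma$ with nonempty boundary, $n\geq3$, and let $\rho$ be a smooth defining function for the boundary. A metric $\lambda$ on $\Sigma$ is **asymptotically hyperbolic** if $\rho^2\lambda$ extends to a smooth metric on $\bar\Sigma$ and $|d\rho|_{\rho^2\lambda}=1$ on the boundary.*

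Such a metric has bounded geometry. With $r=-\log\rho$, it satisfies
$$|dr|^2=1+O(\rho),\qquad \nabla dr=\lambda-dr\otimes dr+O(\rho),\qquad \operatorname{Ric}=-(n-1)\lambda+O(\rho). \tag{5}$$

We use the weighted Hölder and Sobolev spaces $C^{k,\alpha}_s=\rho^sC^{k,\alpha}$ and $H^{k,p}_s=\rho^sH^{k,p}$ of [13], and write $\|\cdot\|_p$ for the $L^p$ norm. The usual Sobolev embeddings hold, and $\rho^s\in L^p$ exactly when $sp>n-1$. Fix $0<\alpha<1$ and $0<\delta<n$.

**Definition 2.** *We call $\lambda$, $\sigma$ and $\tau$ **admissible** if, respectively,*

a) *$\lambda$ is asymptotically hyperbolic and $R+n(n-1)\in C^{0,\alpha}_\delta$;*

b) *$\sigma$ is a TT tensor in $C^{1,\alpha}_\delta$;*

c) *$\tau>0$ and $\tau-n\in C^{1,\alpha}_\delta$.*

*A **solution** is a pair $(\phi,W)$ satisfying (2), with $\phi>0$ and with $\phi-1$ and $W$ in $C^{2,\alpha}_\delta$.*

The condition on $R$ is automatic if $\delta\le1$. For a solution, the data (3) satisfy $\gamma-\lambda=O(\rho^\delta)$ and $K-\gamma=O(\rho^\delta)$. Negative $\tau$ is covered by the symmetry $K\mapsto-K$. We write $\|\sigma\|$ for the $C^{1,\alpha}_\delta$ norm.

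Our first tool is a conformal change. Conformal metrics of negative Ricci curvature on manifolds with boundary are constructed in [10], and by means of functions without critical points in [19]. We need a quantitative version that leaves the metric unchanged near infinity.

**Proposition 1.** *Let $\lambda$ be asymptotically hyperbolic, let $\Omega\subset\Sigma$ be compact, and let $\Lambda\ge1$. There is $f\in C_c^\infty(\Sigma)$ such that*
$$\operatorname{Ric}(e^{2f}\lambda)\le-\lambda\ \text{ on }\Sigma,\qquad \operatorname{Ric}(e^{2f}\lambda)\le-\Lambda\lambda\ \text{ on }\Omega.$$

*Proof.* Set $E(f)=-\operatorname{Ric}+(n-2)\nabla df+(\Delta f)\lambda$. The conformal transformation law gives
$$-\operatorname{Ric}(e^{2f}\lambda)=E(f)+(n-2)\big(|df|^2\lambda-df\otimes df\big)\ge E(f).$$
By (5) we can choose $r_0$ so that $\Omega\subset\{r<r_0\}$ and, on $\{r\ge r_0\}$,
$$-\operatorname{Ric}\ge\tfrac32\lambda,\qquad (n-2)\nabla dr+(\Delta r)\lambda\ge0,\qquad (n-2)\,dr\otimes dr+|dr|^2\lambda\le n\lambda.$$
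Hence $E(F(r))\ge\lambda$ on $\{r\ge r_0\}$ whenever $F'\ge0$ and $F''\ge-\frac1{2n}$.

Take a positive Morse function on $\bar\Sigma$. Since $\Sigma$ is connected, a compactly supported diffeomorphism moves its finitely many interior critical points into $\{r>r_0+1\}$. This gives a function $h>0$ with $dh\neq0$ on the compact set $\{r\le r_0+1\}$. On that set, $f_1=e^{\mu h}$ satisfies
$$E(f_1)\ge-\operatorname{Ric}+e^{\mu h}\big(\mu^2|dh|^2-C\mu\big)\lambda\ge\Lambda\lambda$$
once the constant $\mu$ is large.

Next choose $f_2=F(r)$, with $F$ affine on $[r_0,r_0+1]$ and so steep that $f_2<f_1-1$ on $\{r=r_0\}$ and $f_2>f_1+1$ on $\{r=r_0+1\}$. Beyond $r_0+1$, let $F'$ decrease smoothly to zero with $F''\ge-\frac1{2n}$, so that $F$ is eventually constant.

Let $\omega$ be a smooth convex function with $\omega(t)=|t|$ for $|t|\ge1$. Define $f=f_1$ on $\{r\le r_0\}$, $f=f_2$ on $\{r\ge r_0+1\}$, and
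$$f=\tfrac12\big(f_1+f_2+\omega(f_1-f_2)\big)$$
in between. Then $f$ is smooth. In the middle region put $\theta=\frac12(1+\omega'(f_1-f_2))\in[0,1]$. Convexity gives $\nabla df\ge\theta\nabla df_1+(1-\theta)\nabla df_2$, and therefore
$$E(f)\ge\theta E(f_1)+(1-\theta)E(f_2)\ge\lambda.$$
Finally, subtract from $f$ its constant value near infinity. This does not change $E(f)$. ∎

Negative Ricci curvature enters through the Bochner formula, valid for $W\in H^{1,2}$:
$$\tfrac12\int|LW|^2=\int\Big(|\nabla W|^2+\big(1-\tfrac2n\big)(\operatorname{div}W)^2-\operatorname{Ric}(W,W)\Big). \tag{6}$$
Apply (6) and the Sobolev embedding in a metric supplied by Proposition 1. The pointwise norm $|LW|$ is conformally invariant and $f$ is bounded. We thus recover, for every asymptotically hyperbolic metric, the known inequality [8]
$$\|W\|_q\le C\|LW\|_2\qquad(W\in H^{1,2}). \tag{7}$$

**Proposition 2** (Lee). *Let $1<p<\infty$. The following maps are isomorphisms:*

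a) *$\Delta_L:C^{2,\alpha}_s\to C^{0,\alpha}_s$, for $-1<s<n$;*

b) *$\Delta_L:H^{2,p}_s\to H^{0,p}_s$, for $-1<s+\frac{n-1}p<n$;*

c) *$-a\Delta+1:H^{2,p}\to L^p$.*

By Theorem C and Propositions E and G of [13], these maps are Fredholm of index zero, with kernel equal to the $L^2$ kernel. That kernel is trivial by integration by parts, together with (7) in the case of $\Delta_L$.

Let $\tau$ be admissible and let $u$ be a bounded continuous function. Choose $p$ with $1-\frac np>\alpha$ and $\frac{n-1}p<\frac\delta2$. Then $\Delta_LW=c\,u\,d\tau$ has a unique solution $W[u]\in H^{2,p}_{\delta/2}$, and
$$\|W[u]\|_{C^{1,\alpha}_{\delta/2}}\le C\sup|u|. \tag{8}$$
If $u\in C^{0,\alpha}$, then $W[u]\in C^{2,\alpha}_\delta$, by (a) and uniqueness. If in addition $u\,d\tau$ has compact support, then $W[u]$ lies in $C^{2,\alpha}_s$ for every $s<n$, and hence in $H^{2,p}$ for every $p>1$.

The next result is standard (compare [1] [8]). We include a proof because we assume nothing about the sign of $R$.

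**Proposition 3.** *Let $\lambda$ and $\tau$ be admissible. For each tensor $A\in C^{0,\alpha}_{\delta/2}$, equation (2b) has a unique positive solution $\phi[A]$ with $\phi[A]-1\in C^{2,\alpha}_\delta$. It satisfies*
$$C^{-1}\le\phi[A]^q\le C\big(1+\sup|A|\big), \tag{9}$$
*with $C$ independent of $A$. The map $A\mapsto\phi[A]-1$ takes bounded sets to bounded sets of $C^{2,\alpha}_\delta$.*

*Proof.* Write a metric from Proposition 1 as $\theta^{q-2}\lambda$. Its scalar curvature is bounded above by a negative constant, so $\varepsilon\theta$ is a subsolution for small $\varepsilon>0$, independent of $A$. A constant $m$ with $m^q=C(1+\sup|A|)$ is a supersolution. The sub and super solution method on an exhaustion of $\Sigma$ gives a solution satisfying (9).

The function $z=\phi-1$ satisfies $-a\Delta z+Qz=G$, where
$$Q=c\tau^2\,\frac{\phi^{q-1}-\phi}{\phi-1},\qquad G=|A|^2\phi^{-q-1}-(R+c\tau^2)\phi.$$
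Here $Q$ is bounded below by a positive constant and $G=O(\rho^\delta)$. By (5),
$$(-a\Delta+Q)\rho^s=\big(Q+as(n-1-s)+O(\rho)\big)\rho^s.$$
For $s=\min(\delta,1)$, the coefficient on the right has a positive lower bound near infinity. The maximum principle for bounded functions [9] then gives $|z|\le C\rho^s$.

It follows that $Q\to an$ at infinity. The coefficient for $s=\delta$ therefore tends to $a(n-\delta)(1+\delta)>0$, and the same argument gives $|z|\le C\rho^\delta$. Local elliptic estimates give the $C^{2,\alpha}_\delta$ bound.

If $\phi_1$ and $\phi_2$ are two solutions, then $v=\phi_2/\phi_1$ satisfies
$$a\Delta_{\phi_1^{q-2}\lambda}v=c\tau^2(v^{q-1}-v)+|A|^2\phi_1^{-2q}(v-v^{-q-1}).$$
So $v$ has no maximum greater than $1$. Since $v\to1$ at infinity, $v\le1$, and by symmetry $v=1$. ∎

On the Banach space $C_b$ of bounded continuous functions, define
$$\mathcal T_\sigma(u)=\phi\big[\sigma+LW[u]\big]^q.$$
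By (8) and Proposition 3, $\mathcal T_\sigma(u)-1$ is bounded in $C^{2,\alpha}_\delta$ when $(\sigma,u)$ is bounded. That space embeds compactly in $C_b$, so $(\sigma,u)\mapsto\mathcal T_\sigma(u)$ is compact. It is also continuous, because uniqueness in Proposition 3 identifies all subsequential limits. The fixed points of $\mathcal T_\sigma$ correspond exactly to the solutions of (2), through $u=\phi^q$.

## §5 Main Results

**Theorem 1.** *Let $\lambda$ and $\tau$ be admissible. There is $f\in C_c^\infty(\Sigma)$ such that $\tilde\lambda=e^{2f}\lambda$ has scalar curvature bounded above by a negative constant and has the following property. For every admissible TT tensor $\sigma$ of $\tilde\lambda$, the set of solutions with data $(\tilde\lambda,\sigma,\tau)$ is nonempty, and $(\phi-1,W)$ is bounded in $C^{2,\alpha}_\delta$ on this set.*

*Given a compact set $\Omega$ and $\Lambda\ge1$, a single $f$ serves for all admissible $\tau$ such that $8|d\tau/\tau|_\lambda^2$ is at most $\Lambda$ on $\Omega$ and at most $1$ outside $\Omega$.*

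**Theorem 2.** *Let $\lambda$ be admissible, let $\mathcal O\subset\Sigma$ be a nonempty open set, and let $b\ge0$. There are a smooth function $\tau\ge n$, with $\tau-n$ compactly supported in $\mathcal O$, and a TT tensor $S\not\equiv0$, lying in $C^{1,\alpha}_s$ for all $s<n$, such that the following hold for admissible $\sigma$.*

(i) *For each $\eta>0$ there is $T$ such that the data $(\lambda,\sigma,\tau)$ admit no solution if $\|\sigma\|\ge T$ and $\int\langle\sigma,S\rangle\ge\eta\|\sigma\|$. In particular, there is no solution for $\sigma=tS$ with $t$ large.*

(ii) *The data $(\lambda,\sigma,\tau)$ admit at least two solutions if $\sup|\sigma|\le b$.*

### Proof of Theorem 1

Since $d\tau/\tau\to0$ at infinity, every admissible $\tau$ satisfies the bounds in the theorem for some $\Omega$ and $\Lambda$. Take the corresponding $f$ from Proposition 1. The metric $\tilde\lambda$ is admissible, and its scalar curvature is at most $-ne^{-2f}$.

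From now on, everything in this proof refers to $\tilde\lambda$. By construction $\operatorname{Ric}\le-8\tau^{-2}d\tau\otimes d\tau$, so (6) gives
$$\|\tau^{-1}d\tau(W)\|_2\le\tfrac14\|LW\|_2\qquad(W\in H^{1,2}). \tag{10}$$

**Claim 1.** *For fixed $\sigma$, the solutions of $u=t\mathcal T_\sigma(u)$ with $0\le t\le1$ are uniformly bounded.*

*Proof.* Such a $u$ equals $t\phi^q$, where $\phi$ solves (2b) with $W=W[t\phi^q]$. All constants below are independent of $t$ and $\phi$.

Fix $m\ge2$ with $|R|\le\frac c4\tau^2m^{q-2}$ on $\Sigma$, and set $v=\max(\phi^q-m^q,0)$. This function has compact support, since $\phi\to1$. Split $W=W_1+W_2$, where
$$W_1=W[t\min(\phi^q,m^q)],\qquad W_2=W[tv].$$
By (8), $|\sigma+LW_1|\le C\rho^{\delta/2}$. So there is a fixed compact set $\Omega'$ such that
$$2|\sigma+LW_1|^2\le\tfrac c4\tau^2m^{2q}+C\mathbf 1_{\Omega'}.$$
Multiplying (2b) by $\phi^{q+1}$, we obtain on $\{\phi>m\}$
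$$-a\phi^{q+1}\Delta\phi+\tfrac c2\tau^2\phi^{2q}\le2|LW_2|^2+C\mathbf 1_{\Omega'}.$$

Multiply this by $\phi^{-2q}v^p$, with $p\ge2$, and integrate. The expression $\phi^{1-q}v^p$ is a nondecreasing function of $\phi$, so the Laplacian term is nonnegative after integration by parts. Since $v\le\phi^q$, we get
$$\tfrac c2\int\tau^2v^p\le\int_{\{v>0\}}\big(2|LW_2|^2+C\mathbf 1_{\Omega'}\big)v^{p-2}. \tag{11}$$

On the other hand, (10) gives
$$\|LW_2\|_2^2=-2tc\int v\,d\tau(W_2)\le\tfrac c2\|\tau v\|_2\|LW_2\|_2.$$
Inserting this in (11) with $p=2$ yields
$$\tfrac c2\|\tau v\|_2^2\le\tfrac{c^2}2\|\tau v\|_2^2+C.$$
Since $c<1$ and $\inf\tau>0$, the norm $\|v\|_2$ is bounded.

Suppose $\|v\|_p$ is bounded for some $2\le p<2n$, and let $\frac1{p'}=\frac1p-\frac1{2n}$. Proposition 2(b) bounds $W_2$ in $H^{2,p}$, and hence $LW_2$ in $L^{p'}$. By (11) and Hölder's inequality,
$$\|v\|_{p'}\le C\big(1+\|LW_2\|_{p'}\big).$$
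After $n-1$ such steps, $\|v\|_{2n}$ is bounded. Then $W_2$ is bounded in $H^{2,2n}$, so $\sup|A|$ is bounded, and (9) bounds $\phi$. ∎

By Claim 1 and the Leray–Schauder theorem, $\mathcal T_\sigma$ has a fixed point. Claim 1, (8) and Propositions 2 and 3 bound all solutions in $C^{2,\alpha}_\delta$. This proves Theorem 1.

### Proof of Theorem 2

The plan is to find a vector field $U$ along which $\tau$ increases, such that $LU$ differs from a TT tensor by a term no larger than $d\tau(U)/\tau$. We first build a Euclidean model.

**Claim 2.** *On $\mathbb R^n$ there are a smooth vector field $U_0=O(|x|^{1-n})$, a trace-free symmetric tensor $B_0\in C_c^\infty$, a function $\psi\in C_c^\infty$ with $0\le\psi\le1$, and a constant $\kappa>0$, such that*

a) *$LU_0-B_0$ is divergence-free and not identically zero;*

b) *$d\psi(U_0)\ge\kappa|d\psi|$ everywhere, and $d\psi\ne0$ on $\operatorname{supp}B_0$.*

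*Proof.* We start with a solution of $\Delta_LV=0$ that points into a bounded domain. Let $P=x_1x_2$ and $H=|x|^{-n-2}P$, and on $\mathbb R^n\setminus\{0\}$ set
$$V_0=|x|^{-n}\nabla P+(n-2)Hx.$$
Both $H$ and $|x|^{-n}\nabla P$ are harmonic. Direct computation gives
$$\operatorname{div}V_0=-2nH,\qquad \Delta V_0=2(n-2)\nabla H,\qquad V_0\cdot x=n|x|^{-n}P.$$
Hence $\Delta_LV_0=\Delta V_0+(1-\frac2n)\nabla\operatorname{div}V_0=0$. Since $V_0$ is homogeneous of degree $1-n$, we also have
$$LV_0(x,\cdot)=-nV_0+\nabla(V_0\cdot x)+4Hx=-2(n-2)(n+1)Hx. \tag{12}$$

Let $\zeta(x)=|x|\exp(-P(x/|x|))$, and let $D=\{\zeta<1\}$, with outward normal $\nu$. This domain is smooth, star-shaped and symmetric under $x\mapsto-x$. The flux of $V_0$ through spheres about the origin vanishes, so the divergence theorem gives
$$\int_{\partial D}V_0\cdot\nu=-2n\int_{S^{n-1}}P^2=:-\mu|\partial D|,\qquad \mu>0.$$

Let $h$ be the decaying harmonic function outside $D$ with $\partial_\nu h=-V_0\cdot\nu-\mu$. These Neumann data are even and have integral zero. So $h$ has no monopole or dipole term, and $\nabla^jh=O(|x|^{-n-j})$. The field $V=V_0+\nabla h$ satisfies $\Delta_LV=0$ outside $D$ and $V\cdot\nu=-\mu$ on $\partial D$.

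Extend $V$ smoothly a little way into $D$. Choose a small $\beta>0$ such that $d\zeta(V)<0$ on the shell $\mathcal S=\{|\zeta-1|\le3\beta\}$. Take a cutoff $0\le\chi\le1$ that vanishes for $\zeta\le1-\beta$ and equals $1$ for $\zeta\ge1$, and set
$$U'=\chi V-(1-\chi)x.$$
Since $d\zeta(x)=\zeta$, we have $d\zeta(U')<0$ on $\mathcal S$. Since $Lx=0$, the field $Y=\Delta_LU'$ is supported in the closure of the connected domain $\mathcal A=\{1-\beta<\zeta<1\}$.

Next we show that $Y$ is orthogonal to every conformal Killing field $X$ of $\mathbb R^n$. For large $\ell$,
$$\int Y\cdot X=\int_{|x|=\ell}LV(X,x/\ell).$$
The field $X$ is a sum of a translation, a rotation, a dilation and a special conformal field. In each case $x\cdot X$ restricts to an affine function on the sphere, which is orthogonal to $P$. By (12), $V_0$ contributes nothing to the integral. Since $X=O(|x|^2)$, the contribution of $\nabla h$ is $O(\ell^{-1})$. Hence $\int Y\cdot X=0$.

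On a bounded smooth domain in dimension $n\ge3$, the conformal Korn inequality $\|Z\|_{H^{1,2}}\le C(\|LZ\|_2+\|Z\|_2)$ holds [6]. The usual compactness argument then gives
$$\inf_X\|Z-X\|_{L^2(\mathcal A)}\le C\|LZ\|_{L^2(\mathcal A)}.$$
So $LZ\mapsto-2\int Y\cdot Z$ is a well-defined functional, bounded in the $L^2(\mathcal A)$ norm. It is represented by a trace-free symmetric tensor $B'\in L^2(\mathcal A)$. Extended by zero, this tensor satisfies $\operatorname{div}B'=Y$ on $\mathbb R^n$ in the sense of distributions.

Let $U_0$ and $B_0$ be the convolutions of $U'$ and $B'$ with one mollifier of small support. Then $LU_0-B_0$ is divergence-free. It equals $LV_0+O(|x|^{-n-1})$ at infinity, so it is nonzero by (12). Moreover $d\zeta(U_0)<0$ on $\mathcal S$, and $\operatorname{supp}B_0$ lies in the interior of $\mathcal S$.

Finally, take $\psi$ to be a smooth function of $\zeta$ that equals $1$ for $\zeta\le1-3\beta$, equals $0$ for $\zeta\ge1+3\beta$, and has negative derivative in between. Then (b) holds by compactness of $\mathcal S$. ∎

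We now transplant the model to $\Sigma$. Let $\epsilon x$ be normal coordinates centered at a point of $\mathcal O$. For small $\epsilon>0$, the function $\psi(x)$ defines a function $\psi_\epsilon\in C_c^\infty(\mathcal O)$.

**Claim 3.** *There is $k>0$ such that the following holds for all small $\epsilon$, with $\tau=n\exp(k\psi_\epsilon)$. There are a vector field $U$, lying in $C^{2,\alpha}_s$ for all $s<n$, and a tensor $B\in C_c^\infty$, such that $S=LU-B$ is a nonzero TT tensor and*
$$|B|\le\tau^{-1}d\tau(U),\qquad |d\tau|\le C_\epsilon\,d\tau(U). \tag{13}$$

*Proof.* In the coordinates $x$, the metrics $\lambda_\epsilon=\epsilon^{-2}\lambda$ converge smoothly on compact sets to the Euclidean metric. Let $B_\epsilon$ be the $\lambda_\epsilon$-trace-free part of $B_0$. By Proposition 2 we can solve $\Delta_LU_\epsilon=\operatorname{div}B_\epsilon$ on $(\Sigma,\lambda_\epsilon)$, with the stated decay.

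Integration by parts gives $\|LU_\epsilon\|_2\le\|B_\epsilon\|_2\le C$ in the metric $\lambda_\epsilon$. Inequality (7) is invariant under constant rescaling of the metric, so $\|U_\epsilon\|_q\le C$ as well.

By interior elliptic estimates, every sequence $\epsilon\to0$ has a subsequence along which $U_\epsilon$ converges smoothly on compact sets. The limit lies in $L^q(\mathbb R^n)$ and solves the same equation as $U_0$. Their difference is an $L^q$ solution of $\Delta_LZ=0$ on $\mathbb R^n$. Its Fourier transform is supported at the origin, so it is a polynomial and therefore vanishes. Thus $U_\epsilon\to U_0$.

For small $\epsilon$ it follows that $LU_\epsilon\not\equiv B_\epsilon$ and that $d\psi(U_\epsilon)\ge\frac\kappa2|d\psi|$, with the Euclidean norm on the right. Since $d\psi\neq0$ on $\operatorname{supp}B_0$, we also get $|B_\epsilon|_{\lambda_\epsilon}\le k\,d\psi(U_\epsilon)$ for some $k$ independent of $\epsilon$. Returning to the metric $\lambda$, take $U=U_\epsilon$ and $B=\epsilon^2B_\epsilon$. ∎

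Fix such an $\epsilon$, and let $(\phi,W)$ be a solution with data $(\lambda,\sigma,\tau)$. Choose $s<n$ with $s+\delta>n-1$. This decay justifies the integrations by parts
$$\int\langle LW,S\rangle=0,\qquad \int\langle A,LU\rangle=-2c\int\phi^q\,d\tau(U).$$
Since $S=LU-B$, they give
$$\int\langle\sigma,S\rangle+2c\int\phi^q\,d\tau(U)=-\int\langle A,B\rangle. \tag{14}$$

**Claim 4.** *Let $\eta>0$ and $C_0\ge0$. Then $\|\sigma\|+\sup\phi^q$ is bounded over all admissible $\sigma$ with $\int\langle\sigma,S\rangle\ge\eta\|\sigma\|-C_0$ and all solutions $(\phi,W)$ with data $(\lambda,\sigma,\tau)$.*

*Proof.* Suppose that $\Gamma_j=\|\sigma_j\|+\sup\phi_j^q\to\infty$ along a sequence. Set $u_j=\phi_j^q/\Gamma_j\in(0,1]$. By (8), $A_j/\Gamma_j$ is bounded in $C^{0,\alpha}_{\delta/2}$. After passing to a subsequence, it converges uniformly to a continuous tensor $A_\infty$.

We first show that, at every point,
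$$|A_\infty|\le\sqrt c\,\tau\liminf_j u_j. \tag{15}$$
Let $x_0\in\Sigma$ and $\ell>0$ satisfy $\sqrt c\,\tau(x_0)\ell<|A_\infty(x_0)|$, and put $\mu_j=(\ell\Gamma_j)^{1/q}$. On a small ball about $x_0$ we have
$$|A_j|^2\ge(1+\vartheta)c\tau^2\mu_j^{2q}$$
for some $\vartheta>0$ and all large $j$. Take a cutoff $0\le\chi\le1$ supported in this ball, with $\chi(x_0)=1$.

At a negative minimum of $\phi_j-\mu_j\chi$ we would have $\phi_j<\mu_j$ and $-\Delta\phi_j\le C\mu_j$. Equation (2b) would then give
$$(1+\vartheta)c\tau^2\mu_j^{q-1}\le C\mu_j+c\tau^2\mu_j^{q-1},$$
which is false for large $j$. Hence $u_j(x_0)\ge\ell$ for large $j$, and (15) follows.

Let $I_j=\int u_j\,d\tau(U)$, a bounded nonnegative sequence. Divide (14) by $\Gamma_j$, and use (13), (15) and Fatou's lemma:
$$\limsup_j\Big(\eta\frac{\|\sigma_j\|}{\Gamma_j}+2cI_j\Big)\le\int|A_\infty||B|\le\sqrt c\,\liminf_jI_j.$$
Since $2c>\sqrt c$, both $I_j$ and $\|\sigma_j\|/\Gamma_j$ tend to zero.

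By (13), $u_j\,d\tau\to0$ in $L^1$, and hence in $L^{2n}$. Proposition 2(b) then gives $LW_j/\Gamma_j\to0$ uniformly. So $\sup|A_j|=o(\Gamma_j)$, and (9) gives $\sup\phi_j^q=o(\Gamma_j)$. This contradicts the definition of $\Gamma_j$. ∎

Claim 4 with $C_0=0$ proves (i). For (ii) we need one more estimate, and here we use the freedom to decrease $\epsilon$.

**Claim 5.** *There is $M$, depending only on $\lambda$ and $b$, with the following property for all small $\epsilon$. If $\sup|\sigma|\le b$ and $0\le t\le1$, then $u=t\mathcal T_\sigma(u)$ has no solution with $\sup|u|=M$.*

*Proof.* Choose $m\ge2$ such that
$$n(n-1)z^{q-1}+Rz-2b^2\ge z\quad\text{on }\Sigma\text{, for all real }z\ge m.$$
Put $M=(m+2)^q$, and suppose that $u=t\phi^q$ is a solution with $\sup u=M$.

The form $d\tau$ is $O(\epsilon^{-1})$ and is supported in a ball of radius $O(\epsilon)$. So $\|d\tau\|_{2n/3}\le C\epsilon^{1/2}$. By Proposition 2(b) and the Sobolev embedding, $W=W[u]$ satisfies $\|LW\|_{2n}\le CM\epsilon^{1/2}$.

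By Proposition 2(c), there is $y\in H^{2,n}$ with $-a\Delta y+y=2|LW|^2$. This function is $C^2$ and tends to zero at infinity. The maximum principle and the Sobolev embedding give $0\le y\le CM^2\epsilon$, so $y\le1$ for small $\epsilon$.

Wherever $\phi\ge m$, equation (2b) and the inequality $\tau\ge n$ give $-a\Delta\phi+\phi\le2|LW|^2$. At a positive maximum of $\phi-y-m$ we would therefore have
$$0\le-a\Delta(\phi-y)\le y-\phi<0.$$
Since $\phi-y-m$ is negative near infinity, we conclude that $\phi\le m+1$. This contradicts $\sup u=M$. ∎

Fix $\epsilon$ small enough for Claims 3 and 5, and let $\sup|\sigma|\le b$. By Claim 5, the Leray–Schauder degree of $I-\mathcal T_\sigma$ on the ball of radius $M$ in $C_b$ equals $1$.

Join $\sigma$ by a line segment to a multiple of $S$ for which, by (i), there is no solution. Claim 4, with $C_0$ large, bounds the fixed points uniformly along this segment. By homotopy invariance, the degree of $I-\mathcal T_\sigma$ on every sufficiently large ball is $0$.

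Hence $\mathcal T_\sigma$ has one fixed point with $\sup u<M$ and another with $\sup u>M$. This proves (ii) and completes the proof of Theorem 2.

## §6 Conclusion

By Theorem 1, every admissible conformal class and every admissible mean curvature occur together in asymptotically hyperbolic vacuum initial data, and the TT tensor can be prescribed freely. By Theorem 2, no single metric in the class serves for all $\tau$. In particular, the data of Theorem 2(i) become solvable after a compactly supported conformal change. Solvability is therefore not a conformally invariant property of these data.

Theorem 2 also marks the limits of earlier results. The solvability found in [3] for radial data on hyperbolic space does not extend to general data. In our examples $\|d\tau/\tau\|_p\to0$ as $\epsilon\to0$ for every $p<n$, so the exponent in the $L^n$ smallness condition of [8] cannot be lowered.

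Three questions remain open. Theorem 1 does not assert uniqueness, and we do not know whether some choice of $f$ gives it. We have kept the assumption of [12] that $\tau$ has no zeros, which is used in (9) and (10). Finally, our solutions are asymptotically hyperbolic in the weighted sense of Definition 2, and we have not studied their finer regularity at the conformal boundary.
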